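\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\tow}{\mathsf{tow}}
\DeclareMathOperator{\var}{\mathsf{var}}
\DeclareMathOperator{\poly}{poly}
\newcommand{\done}{\mathsf{done}}
\newcommand{\QSAT}{\textsc{QSat}}

\title{A Short Proof of the Lower Bound\\ for QBFs of Bounded Treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantified Boolean formula (QBF) with $\ell$ quantifier blocks can be evaluated in time polynomial in its size and $\ell$-fold exponential in its treewidth. Fichte, Hecher, and Pfandler proved that, under the Exponential Time Hypothesis (ETH), this dependence is optimal for every~$\ell$. We give a short, self-contained proof of their theorem. It rests on the observation that the terms of a 3-DNF formula of pathwidth~$k$ have only $O(k^2)$ different unfinished prefixes at any point of a suitable variable ordering. Guessing these prefixes in binary expresses the formula as an existentially quantified 3-CNF formula of pathwidth $O(\log k)$. This takes a single type of constraint and does not involve the quantifiers of the input. The lower bound follows by negating and repeating.
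\end{abstract}

\section{Introduction}

Many hard problems become tractable on instances of small \emph{treewidth}, but the dependence of the runtime on the treewidth varies widely. A basic example is \QSAT, the validity problem for quantified Boolean formulas (QBFs). For $\ell$ quantifier blocks and treewidth~$k$, Chen~\cite{Chen} solves it in time $\tow(\ell,O(k))$ times a polynomial, where $\tow(\ell,\cdot)$ is the $\ell$-fold exponential function.

Pan and Vardi~\cite{PV} showed that a non-elementary dependence is necessary unless $\mathrm{P}=\mathrm{NP}$. As discussed in~\cite{FHP}, their approach addresses the height of the tower for odd~$\ell$. Atserias and Oliva~\cite{AO} proved \textsc{PSpace}-completeness at constant pathwidth, using a reduction that shrinks the width at the cost of two quantifier blocks. Lampis and Mitsou~\cite{LM} settled the case $\ell=2$ under the \emph{Exponential Time Hypothesis (ETH)}. Fichte, Hecher, and Pfandler~\cite{FHP} then obtained the general result: under ETH, time $\tow(\ell,o(k))$ times a polynomial is insufficient for every~$\ell\ge1$. Their key step lowers the treewidth from $k$ to $O(\log k)$ and adds only one block. Later work trades quantifier blocks against other parameters, namely the feedback vertex number and treedepth of the incidence graph~\cite{FGHSO} and the size of a backdoor~\cite{ELOOPR}.

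The reduction in~\cite{FHP} has thirteen families of clauses. It makes copies of variables, distributes them among the quantifier blocks, and keeps four pointers at each node of a tree decomposition, one of them universally quantified. Its correctness is proved by induction over the quantifier prefix.

\medskip\noindent\textbf{Contributions.}
\begin{enumerate}
\item We prove the lower bound of~\cite{FHP} in full (Theorem~\ref{thm:main}), with a reduction that consists of the one constraint~\eqref{eq:step} and the textbook conversion to 3-CNF. Its correctness is a propositional equivalence, so no argument about the quantifier prefix is needed. The proof uses no external result.
\item We derive from the same reduction the known versions for $2$-local pathwidth and incidence treewidth, as well as hardness at constant pathwidth~\cite{AO,FHP}.
\end{enumerate}

\noindent\textbf{Techniques.}
The plan of paying one quantifier block for each logarithm is that of~\cite{FHP}. We simplify the step that is repeated, in two ways. First, a lower bound only requires us to compress formulas that we have built ourselves. We can therefore carry along a variable ordering, and we never compute a decomposition or deal with one that branches. Second, we certify that a DNF formula is true by writing down, after each variable, the part of a true term that has been read so far. Few such parts are possible at any position, so each has a short name. This one name replaces the pointers, value bits, and satisfaction flags of~\cite{FHP}.

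\medskip\noindent\textbf{Connection to knowledge compilation.}
The prefixes of the terms form a nondeterministic ordered decision diagram, and our CNF formula describes an accepting path in it. Naming the nodes of a narrow representation in binary, so as to get a CNF encoding of logarithmic width, is a known device: Mengel and Wallon~\cite{MW} use it for structured DNNF circuits. Bounding the width of decision diagrams by counting what crosses a cut of an ordering is also standard~\cite{ACMS,BS}. The idea that a small nondeterministic automaton can find a local error in a written-out computation goes back to Meyer and Stockmeyer~\cite{MS}. Our contribution is to show that these simple tools, applied to term prefixes, give the whole lower bound.

\section{Preliminaries}

\noindent\textbf{Basics.}
Let $\tow(0,k)=k$ and $\tow(j+1,k)=2^{\tow(j,k)}$. Logarithms have base~$2$, and $\log^{(j)}$ is the logarithm applied $j$ times.

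\medskip\noindent\textbf{Quantified Boolean Formulas.}
A \emph{clause} (\emph{term}) is a non-empty set of literals, read as a disjunction (conjunction). A \emph{3-CNF} (\emph{3-DNF}) formula is a set of clauses (terms) with at most three literals each, read as a conjunction (disjunction). Such a formula~$F$ has size polynomial in $|\var(F)|$, the number of its variables. ETH~\cite{IPZ} implies that satisfiability of 3-CNF formulas with $n$ variables cannot be decided in time $2^{o(n)}$.

A \emph{QBF of quantifier rank~$\ell$} has the form $\Phi=Q_1V_1.\cdots Q_\ell V_\ell.\,F$. Here the quantifiers $Q_j\in\{\exists,\forall\}$ alternate, and the non-empty blocks $V_j$ partition $\var(F)$. We call $\Phi$ \emph{normal} if either $Q_\ell=\exists$ and the \emph{matrix}~$F$ is in 3-CNF, or $Q_\ell=\forall$ and $F$ is in 3-DNF. We write $\neg\Phi$ for the negation of~$\Phi$, pushed down to the literals. If $\Phi$ is normal, then $\neg\Phi$ is normal and has the same rank.

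\medskip\noindent\textbf{Decompositions and Orderings.}
The \emph{primal graph} of $F$, and of a QBF with matrix~$F$, has vertex set $\var(F)$ and joins two variables if they share a clause or term. Negation does not change this graph. A \emph{tree decomposition} of a graph is a tree whose nodes carry sets of vertices, called \emph{bags}, such that every edge lies within a bag and the bags containing any given vertex form a non-empty subtree. Its \emph{width} is the largest bag size minus one. The \emph{treewidth} is the least width of a tree decomposition. The \emph{pathwidth} is the least width of a \emph{path decomposition}, that is, of one whose tree is a path.

We handle pathwidth through the familiar notion of vertex separation~\cite{Kin}.

\begin{definition}
Let $x_1,\dots,x_n$ be an ordering of $\var(F)$. A variable $x_h$ is \emph{live} at position~$i$ if $h\le i$ and $x_h$ shares a clause or term with some $x_j$, $j>i$. Let $L_i$ be the set of these variables. The \emph{width} of the ordering is $\max_{0\le i\le n}|L_i|$.
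\end{definition}

\begin{observation}\label{obs:path}
For an ordering of width~$k$, the bags $B_i=L_{i-1}\cup\{x_i\}$, $1\le i\le n$, form a path decomposition of the primal graph of width at most~$k$.
\end{observation}
\begin{proof}
A clause or term whose last variable is $x_i$ has all its variables in~$B_i$. The variable $x_h$ lies exactly in $B_h,\dots,B_j$, where $x_j$ is the last among $x_h$ and its neighbors.
\end{proof}

\begin{example}\label{ex:running}
Let $D$ have the terms $d_1=x_1\wedge x_2$, $d_2=\neg x_1\wedge x_3$, and $d_3=x_2\wedge\neg x_3\wedge x_4$. The non-empty live sets of the ordering $x_1,x_2,x_3,x_4$ are $L_1=\{x_1\}$, $L_2=\{x_1,x_2\}$, and $L_3=\{x_2,x_3\}$, so its width is~$2$.
\end{example}

\section{Ordering-Guided Compression}

We define a reduction~$R$ whose input is a non-empty 3-DNF formula~$D$, an ordering $x_1,\dots,x_n$ of $\var(D)$, and an integer $k\ge2$ that bounds the width of this ordering. Its output is a 3-CNF formula~$C$ over $\var(D)$ and a set~$W$ of fresh variables, together with an ordering of width $O(\log k)$, such that $D$ is equivalent to $\exists W.\,C$.

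\subsection{The Reduction}\label{sec:reduction}

\noindent\textbf{The states.}
The \emph{state} of a term $d\in D$ at position $i\in\{0,\dots,n\}$ is
\[
d[i]=\begin{cases}
\done & \text{if } \var(d)\subseteq\{x_1,\dots,x_i\},\\
\text{the set of literals of $d$ over } x_1,\dots,x_i & \text{otherwise,}
\end{cases}
\]
where $\done$ is a special symbol. Let $S_i=\{d[i]\mid d\in D\}$. Thus $S_0=\{\emptyset\}$ and $S_n=\{\done\}$.

\begin{observation}\label{obs:few}
$|S_i|<4k^2$ for every~$i$.
\end{observation}
\begin{proof}
If $d[i]\ne\done$, then $d$ contains a variable after position~$i$. Hence $d[i]$ has at most two literals, and their variables are live. So $|S_i|\le 2+2k+\binom{2k}{2}=2k^2+k+2<4k^2$.
\end{proof}

\noindent\textbf{The constraint.}
Put $b=2\lceil\log k\rceil+2$. For each $i\in\{0,\dots,n\}$, give the states in $S_i$ distinct $b$-bit names, and take a list $Z_i$ of $b$ fresh variables. We write $(Z_i=s)$ for the condition that $Z_i$ holds the name of~$s$. Let $d|_i$ be the conjunction of the literals of $d$ over~$x_i$, which is true if there are none. For $1\le i\le n$ define
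\begin{equation}\label{eq:step}
T_i\;=\;\bigvee_{d\in D}\Bigl((Z_{i-1}=d[i-1])\;\wedge\;d|_i\;\wedge\;(Z_i=d[i])\Bigr).
\end{equation}

\begin{example}
The terms of Example~\ref{ex:running} have the following states.
\[
\begin{array}{c|ccccc}
i&0&1&2&3&4\\\hline
d_1&\emptyset&\{x_1\}&\done&\done&\done\\
d_2&\emptyset&\{\neg x_1\}&\{\neg x_1\}&\done&\done\\
d_3&\emptyset&\emptyset&\{x_2\}&\{x_2,\neg x_3\}&\done
\end{array}
\]
So $T_3$ permits three moves: from $\done$ to $\done$ in any case, from $\{\neg x_1\}$ to $\done$ if $x_3$ is true, and from $\{x_2\}$ to $\{x_2,\neg x_3\}$ if $x_3$ is false.
\end{example}

\noindent\textbf{The clauses.}
Regard $T_i$ as a Boolean function of the $m=2b+1$ variables $Z_{i-1},x_i,Z_i$. For each assignment of these variables that falsifies~$T_i$, take the clause $\lambda_1\vee\dots\vee\lambda_m$ that excludes exactly this assignment. Split it in the usual way into the \emph{chain}
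\begin{equation}\label{eq:chain}
(\lambda_1\vee y_1)\wedge(\neg y_1\vee\lambda_2\vee y_2)\wedge\dots\wedge(\neg y_{m-2}\vee\lambda_{m-1}\vee y_{m-1})\wedge(\neg y_{m-1}\vee\lambda_m),
\end{equation}
with fresh variables $y_1,\dots,y_{m-1}$ for each chain. Let $C_i$ be the conjunction of these chains. Let $Y_i$ list their fresh variables chain by chain, each chain in the order $y_1,\dots,y_{m-1}$. The output of $R$ is $C=C_1\wedge\dots\wedge C_n$ with the ordering
\begin{equation}\label{eq:order}
Z_0,\quad x_1,Z_1,Y_1,\quad x_2,Z_2,Y_2,\quad\dots,\quad x_n,Z_n,Y_n.
\end{equation}
The set $W$ consists of the variables in all $Z_i$ and~$Y_i$. Since $|S_i|<2^b$, some name is unused and $T_i$ has a falsifying assignment. Hence every variable in~\eqref{eq:order} does occur in~$C$.

\subsection{The Lower Bound}

Applying $R$ repeatedly, with a negation before each application, yields the main theorem of~\cite{FHP}. The proof is in the next section.

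\begin{theorem}[QBF lower bound]\label{thm:main}
Fix $\ell\ge1$ and $Q_\ell\in\{\exists,\forall\}$. Consider the QBFs $Q_1V_1.\cdots Q_\ell V_\ell.\,F$ with $F$ in 3-CNF if $Q_\ell=\exists$, and in 3-DNF if $Q_\ell=\forall$. Under ETH, no algorithm decides their validity in time $\tow(\ell,o(k))\cdot\poly(|\var(F)|)$, where $k$ is the treewidth of the primal graph. The same holds if $k$ is the pathwidth.
\end{theorem}

\section{Correctness, Compression and Runtime}

In the two lemmas below, we keep the notation of Section~\ref{sec:reduction}.

\medskip\noindent\textbf{Correctness.}
Different constraints $T_i$ may be satisfied through different terms. This does no harm, because an unfinished state records all literals of its term that have been passed.

\begin{lemma}[Correctness]\label{lem:correct}
An assignment $\alpha$ of $x_1,\dots,x_n$ satisfies $D$ if and only if it satisfies $\exists W.\,C$.
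\end{lemma}
\begin{proof}
If some $\lambda_j$ is true, then the chain~\eqref{eq:chain} is satisfied by making $y_h$ true exactly for $h<j$. If all $\lambda_j$ are false, then the chain forces $y_1,\dots,y_{m-1}$ in turn, and its last clause fails. So $T_i$ is equivalent to $\exists Y_i.\,C_i$. The lists $Y_i$ are disjoint, so it remains to show that $\alpha$ satisfies $D$ if and only if some values of $Z_0,\dots,Z_n$ make all $T_i$ true under~$\alpha$.

``$\Longrightarrow$'': Take a term $d$ that $\alpha$ satisfies, and let each $Z_i$ hold the name of~$d[i]$. Then the disjunct for $d$ is true in every~$T_i$.

``$\Longleftarrow$'': If all $T_i$ are true, then each $Z_i$ names a state $s_i\in S_i$. Suppose that $\alpha$ falsifies~$D$. We show by induction that every $s_i$ is a set of literals that are true under~$\alpha$, which contradicts $s_n=\done$. This holds for $s_0=\emptyset$. For $i\ge1$, take a term $d$ whose disjunct in $T_i$ is true. Its literals over $x_1,\dots,x_{i-1}$ are true because $d[i-1]=s_{i-1}$, and its literals over $x_i$ are true because $d|_i$ holds. As $d$ is false, it must contain a later variable. Therefore $s_i=d[i]$ is the set of literals of $d$ over $x_1,\dots,x_i$, all of which are true.
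\end{proof}

\noindent\textbf{Compression and Runtime.}
Both bounds can be read off the construction.

\begin{lemma}[Compression and runtime]\label{lem:width}
The ordering~\eqref{eq:order} has width at most $4\lceil\log k\rceil+6$. The formula $C$ has $O(nk^5)$ variables, and $R$ runs in time $\poly(n+k)$.
\end{lemma}
\begin{proof}
At a position within $Z_0$, at most $b$ variables are live. Consider a position within the segment $x_i,Z_i,Y_i$. The clauses of $C_1,\dots,C_{i-1}$ lie entirely before this segment, so every live variable occurs in one of $C_i,\dots,C_n$. As it does not come after the segment, it belongs to $Z_{i-1},x_i,Z_i$, or~$Y_i$. The only possible later neighbor of a variable in $Y_i$ is its immediate successor, so at most one variable of $Y_i$ is live. The width is thus at most $2b+2=4\lceil\log k\rceil+6$.

The truth table of each $T_i$ has $2^{2b+1}=O(k^4)$ rows. Each row is evaluated by going through the terms of~$D$, and gives at most one chain, of length $O(\log k)$.
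\end{proof}

\noindent\textbf{Proof of the main result.}
We start from an instance of 3-\textsc{Sat} and compress it $\ell-1$ times.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $F_1$ be a 3-CNF formula with $n\ge2$ variables. Put $k_1=n$ and $k_{j+1}=4\lceil\log k_j\rceil+6$. For $j=1,\dots,\ell$, we construct a QBF $\Phi_j$ of rank~$j$ with innermost quantifier~$\exists$ and 3-CNF matrix~$F_j$, together with an ordering of width at most~$k_j$.

Let $\Phi_1=\exists\var(F_1).\,F_1$, with any ordering. Given $\Phi_j$, write $\neg\Phi_j=\Pi.\,D$. The prefix $\Pi$ ends in a universal block, $D$ is in 3-DNF, and the ordering still has width at most~$k_j$. Apply $R$ to $D$ with the bound~$k_j$, and set
\[
\Phi_{j+1}=\Pi.\,\exists W.\,C.
\]
This QBF has rank $j+1$, and its ordering has width at most $k_{j+1}$ by Lemma~\ref{lem:width}. By Lemma~\ref{lem:correct}, it is equivalent to $\neg\Phi_j$.

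Hence the truth value of $\Phi_\ell$, or equally that of $\neg\Phi_\ell$, tells us whether $F_1$ is satisfiable. Both QBFs are normal, and one of them has the prescribed innermost quantifier. Since $\ell$ is fixed, Lemma~\ref{lem:width} shows that they are computed in time $\poly(n)$. By Observation~\ref{obs:path}, their treewidth and pathwidth are at most $k_\ell=O(\log^{(\ell-1)}n)$.

Suppose that an algorithm runs in time $\tow(\ell,g(k))\cdot\poly(|\var(F)|)$ with $g(k)=o(k)$. Replacing $g(k)$ by $\max_{h\le k}g(h)$, we may assume that $g$ is non-decreasing. We have $g(k_\ell)=o(\log^{(\ell-1)}n)$. If $u\to\infty$ and $f=o(u)$, then $2^f=o(2^u)$. Using this $\ell-1$ times gives $\tow(\ell-1,g(k_\ell))=o(n)$. So we can decide whether $F_1$ is satisfiable in time
\[
\tow(\ell,g(k_\ell))\cdot\poly(n)=2^{o(n)},
\]
contrary to ETH.
\end{proof}

\noindent\textbf{Further Consequences.}
The variants of the theorem given in~\cite{FHP} follow as well. The \emph{incidence graph} joins each clause or term to its variables. The \emph{$2$-local pathwidth} is the least width of a path decomposition in which every vertex lies in at most two bags.

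\begin{corollary}
Theorem~\ref{thm:main} also holds if $k$ is the treewidth of the incidence graph, or the $2$-local pathwidth of the primal graph.
\end{corollary}
\begin{proof}
Neither parameter changes under negation, so it suffices to make the parameter of $\Phi_\ell$ at most $O(k_\ell)$. Let $B_1,\dots,B_N$ be its bags from Observation~\ref{obs:path}. For the incidence graph, attach for each clause~$c$ a leaf with bag $\var(c)\cup\{c\}$ to a bag containing $\var(c)$. The width is at most $k_\ell+1$.

For $2$-local pathwidth, make a copy $x^{(i)}$ for each $i$ and each $x\in B_i$. The first copy of $x$ takes its place in the prefix, and the others join the innermost, existential block. Write each clause over the copies of one bag that contains its variables, and add the two clauses for $x^{(i)}\leftrightarrow x^{(i+1)}$ whenever $x\in B_i\cap B_{i+1}$. All copies of $x$ are forced to agree with the first, so validity is preserved. Now let the $i$th bag consist of all copies with index $i$ or $i+1$. This path decomposition has width at most $2k_\ell+1$, and every variable lies in at most two bags.
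\end{proof}

Let $\log^*n$ be the least $r$ with $\log^{(r)}n\le1$. The next corollary recovers \textsc{PSpace}-hardness at constant pathwidth~\cite{AO}. It also shows that $\log^*n$ additional blocks suffice for $\Sigma^P_\ell$-hardness at constant pathwidth~\cite{FHP}.

\begin{corollary}
Given a normal QBF of any rank~$\ell$ with $n\ge2$ variables, one can compute in time $\poly(n)$ an equivalent normal QBF of rank $\ell+\log^*n$ and pathwidth at most~$36$.
\end{corollary}
\begin{proof}
Negate the input if its innermost quantifier is~$\forall$. Perform $r=\log^*n$ rounds as in the proof of Theorem~\ref{thm:main}, and negate once more if the total number of negations is odd. Put $t_j=\log^{(j-1)}n$. We claim that $k_j\le4t_j+32$ for $j\le r+1$. This holds for $j=1$. If it holds for some $j\le r$, then $t_j>1$ gives $k_j\le36t_j$, and so
\[
k_{j+1}\le4\log(36t_j)+10\le4t_{j+1}+32.
\]
In particular, $k_{r+1}\le36$. By Lemma~\ref{lem:width}, round~$j$ multiplies the number of variables by at most $c\,t_j^5$ for an absolute constant~$c$. The product of these factors is at most $n^5(c\log^5n)^r=n^{5+o(1)}$, so the total time is polynomial.
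\end{proof}

\section{Conclusion}

The ETH lower bound for QBFs of bounded treewidth follows from one propositional fact: a 3-DNF formula with an ordering of width~$k$ is the existential projection of a 3-CNF formula with an ordering of width $O(\log k)$. The reduction in~\cite{FHP} applies to arbitrary tree decompositions, whereas ours is stated for orderings, which is all that the theorem requires. Our argument does not give the bounds for feedback vertex number and treedepth from~\cite{FGHSO}. It would be interesting to know whether they have equally short proofs.

\end{document}
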